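\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,tikz-cd}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\op}{\mathrm{op}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\mnd}{\mathrm{Mnd}}
\newcommand{\adj}{\mathrm{Adj}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\sten}{\otimes_{\mathrm{s}}}
\newcommand{\To}{\Rightarrow}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
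\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator*{\colim}{colim}

\title[Distributive laws and Gray tensor products]{On the coherence of distributive laws \\ and the 2-cells of a Gray tensor product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Distributive laws between structures of shapes $A$ and $B$ are classified by the lax Gray tensor product $A \otimes B$. We determine its 2-cells. For arbitrary $(\infty,2)$-categories $A$ and $B$, every space of 2-cells of $A \otimes B$ is a finite homotopy colimit, indexed by shuffles, of products of a space computed in $A$ and a space computed in $B$. We deduce a normal form for Gray's original tensor product and a coherence theorem for distributive laws between monads, comonads, adjunctions and algebras for non-symmetric operads. We also show that coherence can fail. For ordinary categories $A$ and $B$, the spaces of 2-cells are non-positively curved cube complexes, and they are all discrete if and only if one of the two factors is weakly cancellative.
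\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Context and motivation}

A distributive law in the sense of Beck~\cite{Beck} is a monad in Street's 2-category of monads~\cite{Street}. This description makes sense for other structures too. Let us regard a 2-category $A$ as the shape of a structure, whose instances in $\cK$ are the 2-functors $A \to \cK$. A distributive law between an $A$-structure and a $B$-structure is then a structure of one shape in the 2-category of structures of the other shape and their lax morphisms. Equivalently, it is a 2-functor out of the lax tensor product of $A$ and $B$ defined by Gray~\cite{Gray}. Beck's notion is obtained by taking both factors to be the free monad $\mnd$.

When equations are replaced by invertible 3-cells, one has to decide which axioms these should satisfy. For pseudomonads, axioms were given by Marmolejo~\cite{Mar} and reduced by Marmolejo and Wood~\cite{MW}. Gambino and Lobbia~\cite{GL} explained their origin, by constructing a Gray-category of pseudomonads in which the pseudomonads are exactly the pseudodistributive laws. It is a further problem to say what such axioms imply. Do all the diagrams built from the constraints commute? For a single pseudomonad they do, by a theorem of Lack~\cite{Lack}, and Riehl and Verity~\cite{RV} proved the corresponding statement in all dimensions for a single adjunction.

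The problem can be posed for all structures, and all dimensions of invertible cells, at once. The Gray tensor product extends to $(\infty,2)$-categories~\cite{Mae,CM}, and the extension $A \otimes B$ classifies distributive laws that hold up to coherent homotopy. Between two of its 1-cells there is a space of 2-cells. The points of this space are the pastings that can be formed from a distributive law, the paths are the composites of constraints, and the fundamental groups record the diagrams of constraints that fail to commute. Thus, the coherence problem asks for the homotopy types of these spaces.

They are known when $A$ and $B$ are globular pasting shapes, by work of Maehara~\cite{Mae}, and the cylinders $A \otimes [1]$ have been studied in all dimensions by Loubaton~\cite{Lou}. In general, $A \otimes B$ is given as a colimit of $(\infty,2)$-categories or by a universal property, as in~\cite{CM,LR}, and neither displays its 2-cells. The difficulty is already present for 2-categories. The 2-cells of the pseudo version of the tensor product are just pairs of 2-cells of the factors~\cite{BG}, but those of the lax version are given by generators and relations, and a 2-cell between two short words may pass through arbitrarily long ones.

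\subsection*{Main results}

We compute these spaces with no hypothesis on the factors. Our results are as follows:
\begin{itemize}
\item Theorem~\ref{thm:main}, which gives, for all $(\infty,2)$-categories $A$ and $B$ and all parallel 1-cells $\gamma, \gamma'$ of $A \otimes B$, an equivalence
\[
(A \otimes B)(\gamma, \gamma') \simeq \int^{\sigma \in \Sh(k,l)} R_A(\sigma) \times L_B(\sigma) \, .
\]
Here $\Sh(k,l)$ is the finite lattice of shuffles, and $R_A(\sigma)$ and $L_B(\sigma)$ are the spaces of 2-cells of $A$ and $B$ cut into pieces at places prescribed by $\sigma$;
\item Corollary~\ref{cor:normal}, a normal form for the 2-cells of Gray's tensor product of 2-categories, which solves its word problem for finite factors;
\item Theorem~\ref{thm:coherence} and Corollary~\ref{cor:examples}, which characterise the structures whose distributive laws with a monad are coherent, and prove coherence between any two of the following: a monad, a comonad, an adjunction, and an algebra or coalgebra for a non-symmetric coloured operad;
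\item Theorem~\ref{thm:categories}, which settles the case of ordinary categories $A$ and $B$. The spaces of 2-cells are then non-positively curved cube complexes, so that $A \otimes B$ is a weak 3-category, and $A \otimes B$ is a 2-category exactly when $A$ or $B$ is weakly cancellative.
\end{itemize}

Coherence is therefore not a formal consequence of defining a distributive law as a structure among structures. It fails for two idempotent 1-cells, where one finds a circle of 2-cells (Example~\ref{ex:idempotent}). In particular, the Gray tensor product of $(\infty,2)$-categories does not restrict to the classical one, even on finite gaunt categories. That it does was taken as a hypothesis in~\cite[Assumption~3.5(3)]{Hau}.

Several ingredients come from earlier work. Our starting point is an $(\infty,2)$-category of words which, for 2-categories, is the strictification tensor product of Nikoli\'c~\cite{Nik}; that paper also describes the strict free distributive law and its mixed variant, the latter due to Street. The central step is a pushout formula, modelled on Joyal's softness condition for free bicomplete categories~\cite{Joyal}, which in turn generalises Whitman's condition for free lattices. To prove it we equip words with two extra letters taken from modules, one of which plays the same role as in the description of Tambara modules by Pastro and Street~\cite{PS}. Finally, our cuts resemble the fences used by Dawson, Par\'e and Pronk~\cite{DPP} to adjoin adjoints freely; see~\cite{RR,Abe} for higher-dimensional versions of that construction.

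We work with $(\infty,2)$-categories throughout. Gray-categories serve only as motivation, and we neither use nor prove a comparison between the two settings.

\subsection*{Outline of the paper}

Section~\ref{sec:prelim} fixes notation and lists the results that we quote. Section~\ref{sec:cuts} introduces cuts and describes the coend above by a recursion. In Section~\ref{sec:main} we show that the 2-cells of $A \otimes B$ obey the same recursion. Sections~\ref{sec:coherence} and~\ref{sec:categories} contain the applications. Two proofs by resolution and rewriting are deferred to Appendix~\ref{app}.

\section{Preliminaries}
\label{sec:prelim}

\subsection*{Higher categories}

We use $\infty$-categories as in~\cite{HTT,HA}. We write $\cS$ for the $\infty$-category of spaces, $\cP(\cC)$ for that of presheaves on $\cC$, and $h_c$ for the presheaf represented by $c$. Colimits and coends are taken in the homotopical sense. A space is \emph{discrete} if it is equivalent to a set. The words category and 2-category have their ordinary, strict, meaning. We enlarge the universe when forming presheaves on a large $\infty$-category.

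An $(\infty,2)$-category is an $\infty$-category enriched in $\Cat_\infty$. For a set $I$, let $\Cat_I$ be the $\infty$-category of $\Cat_\infty$-enriched categories with set of objects $I$ and functors that are the identity on objects. We recall from~\cite{GH} that an $(\infty,2)$-category with an essentially surjective map from $I$ is, functorially, the completion of an object of $\Cat_I$ with the same homs. Sifted colimits in $\Cat_I$ are computed on homs and are preserved by completion. We always present $(\infty,2)$-categories in this way.

We compose 1-cells in \emph{diagrammatic order}, so that $a \colon X \to X'$ and $a' \colon X' \to X''$ have composite $aa'$. For parallel 1-cells $a, a'$ of $A$, we write $A(a,a')$ for the space of 2-cells $a \To a'$. Reversing the 1-cells or the 2-cells of $A$ gives $A^\op$ or $A^\co$, respectively.

\subsection*{Gray tensor products}

For 2-categories $A$ and $B$, we write $A \sten B$ for the lax tensor product of~\cite{Gray}; its presentation is recalled in~\cite[Section~2]{CM}. Its objects are pairs of objects. Its 1-cells are generated by the 1-cells $a$ of $A$ and $b$ of $B$, each acting on its own coordinate. Its 2-cells are generated by those of $A$ and $B$ and by \emph{interchangers}
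\[
ba \To ab \, ,
\]
which are natural and compatible with composition and identities in each variable.

Let $\Theta_2$ be the category of globular pasting shapes, which is dense in $(\infty,2)$-categories. By~\cite{Mae,CM}, there is a tensor product $\otimes$ of $(\infty,2)$-categories which preserves colimits in each variable and agrees with $\sten$ on $\Theta_2 \times \Theta_2$. These are the only properties that we use. They determine $\otimes$, and the other definitions in the literature agree with it~\cite[Section~1.2]{LR}. There are projections from $A \otimes B$ to $A$ and $B$. For 2-categories $A$ and $B$, writing each as a colimit of pasting shapes gives a comparison functor $A \otimes B \to A \sten B$.

\begin{prop}
\label{prop:homotopy}
For 2-categories $A$ and $B$, the comparison functor identifies the hom-categories of $A \sten B$ with the homotopy categories of the homs of $A \otimes B$.
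\end{prop}

The proof is in Appendix~\ref{app}.

\begin{defn}
A pair of 2-categories $(A,B)$ is \emph{coherent} if all the spaces of 2-cells of $A \otimes B$ are discrete or, equivalently, if $A \otimes B \to A \sten B$ is an equivalence.
\end{defn}

\subsection*{Local presheaves}

Let $W$ be a class of morphisms of an $\infty$-category $\cC$. A presheaf is \emph{local} if it inverts $W$. We write $\Lambda$ for the reflection onto local presheaves, and call a map inverted by $\Lambda$ a \emph{local equivalence}. We use two standard facts.
\begin{enumerate}[(L1)]
\item The local presheaves are closed under colimits and form $\cP(\cC[W^{-1}])$. The presheaf $\Lambda h_c$ is the one represented by $c$ in $\cC[W^{-1}]$.
\item A cocontinuous functor between two such presheaf $\infty$-categories commutes with $\Lambda$ provided that it preserves local presheaves and sends $h_w$ to a local equivalence for every $w \in W$.
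\end{enumerate}

\section{Shuffles and cuts}
\label{sec:cuts}

In this section and the next, we fix $(\infty,2)$-categories $A$ and $B$ and parallel 1-cells
\begin{equation}
\label{equ:boundary}
\gamma = b_0 a_0 \, b_1 a_1 \cdots b_k a_k \, , \qquad \gamma' = a'_0 b'_0 \, a'_1 b'_1 \cdots a'_l b'_l
\end{equation}
of $A \otimes B$. Identities are allowed among the letters, so every parallel pair has this form up to equivalence, by Proposition~\ref{prop:words} below. We write $a_{[i,i')}$ for $a_i \cdots a_{i'-1}$, and use $a_{<i}$ and $a_{\geq i}$ similarly.

\subsection*{Cuts}

A \emph{shuffle} is an interleaving of two sequences of symbols $s_1, \ldots, s_k$ and $t_1, \ldots, t_l$. One should think of $s_i$ as the gap between $a_{i-1}$ and $b_i$ in $\gamma$, and of $t_j$ as the gap between $b'_{j-1}$ and $a'_j$ in $\gamma'$. Let $P$ be the set $\{1, \ldots, k\} \times \{1, \ldots, l\}$, ordered by letting $(i,j) \leq (i',j')$ if $i' \leq i$ and $j \leq j'$. Shuffles correspond bijectively to up-sets of $P$ via
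\[
U(\sigma) = \{ (i,j) \mid s_i \text{ precedes } t_j \text{ in } \sigma \} \, .
\]
We let $\sigma \leq \sigma'$ if $U(\sigma) \supseteq U(\sigma')$, and write $\Sh(k,l)$ for the resulting lattice. One moves up in it by replacing an adjacent pair $st$ with $ts$.

For a presheaf $F$ on a hom of $A$ and a covariant functor $G$ from a hom of $B$ to $\cS$, with the appropriate endpoints, define
\begin{align*}
(S^A_i F)(x) & = F(a_{i-1} x) \, , & (T^A_j F)(x) & = \int^{x'} F(x') \times A(x, x' a'_j) \, , \\
(S^B_i G)(y) & = \int^{y'} G(y') \times B(y' b_i, y) \, , & (T^B_j G)(y) & = G(b'_{j-1} y) \, .
\end{align*}
These operators are cocontinuous. Two of them are restrictions along composition on the left, and two are left Kan extensions along composition on the right. Taking mates of associativity, we get transformations
\[
\theta^A \colon T^A_j S^A_i \to S^A_i T^A_j \, , \qquad \theta^B \colon S^B_i T^B_j \to T^B_j S^B_i \, .
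\]
We usually omit the indices. Each of the two families is a grid of lax squares. The tensor product $[k] \otimes [l]$ is the colimit of its unit squares, edges and vertices, and its homs are lattices of shuffles. Hence the composite of the operators along a shuffle is functorial in the shuffle, covariantly for $A$ and contravariantly for $B$, compatibly with concatenation.

\begin{defn}
The space $R_A(\sigma)$ of \emph{right cuts} is obtained by applying the operators $S^A_i$ and $T^A_j$ to $A(-,a'_0)$, in the order in which $s_i$ and $t_j$ occur in $\sigma$, and evaluating at $a_k$. The space $L_B(\sigma)$ of \emph{left cuts} is obtained by applying $S^B_i$ and $T^B_j$ to $B(b_0,-)$ in the same order, and evaluating at $b'_l$. This defines functors
\[
R_A \colon \Sh(k,l) \to \cS \, , \qquad L_B \colon \Sh(k,l)^\op \to \cS \, .
\]
\end{defn}

Let us unfold this. If $s_{i_1} t_{j_1}, \ldots, s_{i_r} t_{j_r}$ are the adjacent pairs $st$ in $\sigma$, then
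\begin{equation}
\label{equ:R}
R_A(\sigma) \simeq \int^{x_1, \ldots, x_r} \prod_{n=0}^{r} A \big( a_{[i_n, i_{n+1})} \, x_{n+1} \, , \; x_n \, a'_{[j_n, j_{n+1})} \big) \, .
\end{equation}
If instead $t_{j_1} s_{i_1}, \ldots, t_{j_r} s_{i_r}$ are the adjacent pairs $ts$, then
\begin{equation}
\label{equ:L}
L_B(\sigma) \simeq \int^{y_1, \ldots, y_r} \prod_{n=0}^{r} B \big( y_n \, b_{[i_n, i_{n+1})} \, , \; b'_{[j_n, j_{n+1})} \, y_{n+1} \big) \, .
\end{equation}
In both formulas $(i_0,j_0) = (0,0)$ and $(i_{r+1}, j_{r+1}) = (k+1,l+1)$, while $x_0$, $x_{r+1}$, $y_0$ and $y_{r+1}$ are identities. Thus, a cut is a pasting diagram in the shape of a ladder. Its rungs go from the source to the target for a right cut, and in the other direction for a left cut.

A point of $R_A(\sigma) \times L_B(\sigma)$ determines a 2-cell $\gamma \To \gamma'$, which we call its \emph{pasting}. To define it, put
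\[
\delta_i = b_0 a_0 \cdots a_{i-1} b_i \, , \qquad \delta'_j = a'_0 b'_0 \cdots b'_{j-1} a'_j \, ,
\]
so that $\gamma = \delta_k a_k$ and $\gamma' = \delta'_l b'_l$. We build 2-cells of the form $\delta_i x \To \delta'_j y$ while reading $\sigma$. We start with $b_0 x \To x b_0 \To a'_0 y$. If $\xi$ is the 2-cell constructed so far, then on reading $s_i$ or $t_j$ we form, respectively,
\begin{gather}
\delta_{i-1} a_{i-1} b_i \, x \Longrightarrow \delta_{i-1} a_{i-1} x \, b_i \overset{\xi b_i}{\Longrightarrow} \delta'_j \, y' b_i \Longrightarrow \delta'_j \, y \, , \label{equ:s-step} \\
\delta_i \, x \Longrightarrow \delta_i \, x' a'_j \overset{\xi a'_j}{\Longrightarrow} \delta'_{j-1} b'_{j-1} y \, a'_j \Longrightarrow \delta'_{j-1} b'_{j-1} a'_j \, y \, . \label{equ:t-step}
\end{gather}

\subsection*{Soft grids}

Let $\cC_{i,j}$ be the $\infty$-category of space-valued functors of the pairs $(x,y)$ for which $\delta_i x$ and $\delta'_j y$ are parallel, contravariant in the 1-cell $x$ of $A$ and covariant in the 1-cell $y$ of $B$. The operators above act on such functors, and those for $A$ commute with those for $B$. Put
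\[
S = S^A S^B \, , \qquad T = T^A T^B \, , \qquad K = T^A S^A S^B T^B \, ,
\]
so that we have $\theta^A \colon K \to ST$ and $\theta^B \colon K \to TS$.

\begin{defn}
\label{defn:soft}
A \emph{soft grid} consists of objects $\Phi_{i,j} \in \cC_{i,j}$, for $0 \leq i \leq k$ and $0 \leq j \leq l$, and maps $u \colon S \Phi_{i-1,j} \to \Phi_{i,j}$ and $v \colon T \Phi_{i,j-1} \to \Phi_{i,j}$, such that:
\begin{enumerate}[(i)]
\item $\Phi_{0,0} \simeq A(-,a'_0) \times B(b_0,-)$;
\item $u$ is an equivalence when $j = 0$, and $v$ is an equivalence when $i = 0$;
\item for $i, j > 0$, there is a pushout square
\[
\begin{tikzcd}[column sep=huge]
K \Phi_{i-1,j-1} \arrow[r, "Tu \, \circ \, \theta^B"] \arrow[d, "Sv \, \circ \, \theta^A"'] & T \Phi_{i,j-1} \arrow[d, "v"] \\
S \Phi_{i-1,j} \arrow[r, "u"'] & \Phi_{i,j} \, .
\end{tikzcd}
\]
\end{enumerate}
\end{defn}

\begin{lemma}
\label{lemma:soft}
For every soft grid $\Phi$ there is an equivalence
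\[
\int^{\sigma \in \Sh(k,l)} R_A(\sigma) \times L_B(\sigma) \simeq \Phi_{k,l}(a_k, b'_l) \, ,
\]
whose restriction to $R_A(\sigma) \times L_B(\sigma)$ is the composite of the maps $u$ and $v$ along $\sigma$.
\end{lemma}

\begin{proof}
Any two soft grids are related by equivalences commuting with $u$ and $v$. This follows by induction on $i + j$: the equivalences and homotopies already constructed identify the two spans in~(iii), and hence their pushouts. It therefore suffices to exhibit one soft grid with the stated property.

For $\sigma \in \Sh(i,j)$, let $F_\sigma$ and $G_\sigma$ be obtained from $A(-,a'_0)$ and $B(b_0,-)$ by applying the operators along $\sigma$. Let $J(i,j)$ be the poset of intervals $[\sigma, \sigma']$ in $\Sh(i,j)$, with a morphism from each interval to each of its subintervals. Put
\[
\Psi_{i,j} = \int^{\sigma \in \Sh(i,j)} F_\sigma \times G_\sigma = \colim_{[\sigma,\sigma'] \in J(i,j)} F_\sigma \times G_{\sigma'} \, ,
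\]
and let $u$ and $v$ be induced by appending $s$ and $t$ to a shuffle. Conditions (i) and (ii) are clear.

For (iii), let $J_t \subseteq J(i,j)$ consist of the intervals such that $\sigma$ ends with $t$, and $J_s$ of those such that $\sigma'$ ends with $s$. These are sieves which cover $J(i,j)$, so $\Psi_{i,j}$ is the pushout of the colimits over $J_t$ and $J_s$ along the colimit over $J_t \cap J_s$. We claim that the functors
\[
J(i,j-1) \to J_t \, , \qquad J(i-1,j) \to J_s \, , \qquad J(i-1,j-1) \to J_t \cap J_s \, ,
\]
sending $[\tau,\tau']$ to $[\tau t, \tau' t]$, $[\tau s, \tau' s]$ and $[\tau st, \tau' ts]$ respectively, are cofinal. In each case, the comma category under $[\sigma,\sigma']$ is the poset of intervals of a poset $Z$, and so has the homotopy type of $Z$. In the first case $Z$ consists of the elements of $[\sigma,\sigma']$ ending with $t$, and has least element $\sigma$. The second case is dual. In the third,
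\[
Z = \{ \tau \mid \sigma \leq \tau st \, , \ \tau ts \leq \sigma' \} \, .
\]
Comparing up-sets, we see that this is the non-empty interval whose endpoints are obtained by deleting $s_i$ and $t_j$ from $\sigma$ and $\sigma'$. This proves the claim.

The three colimits are therefore $T\Psi_{i,j-1}$, $S \Psi_{i-1,j}$ and $K \Psi_{i-1,j-1}$. The maps from the last to the first two are induced by shrinking $[\tau st, \tau' ts]$ to $[\tau st, \tau' st]$ and to $[\tau ts, \tau' ts]$. Hence they are $Tu \circ \theta^B$ and $Sv \circ \theta^A$.
\end{proof}

\section{The 2-cells of a Gray tensor product}
\label{sec:main}

We can now state our main result.

\begin{theorem}
\label{thm:main}
Let $A$ and $B$ be $(\infty,2)$-categories and let $\gamma, \gamma'$ be as in~\eqref{equ:boundary}. There is an equivalence
\[
\int^{\sigma \in \Sh(k,l)} R_A(\sigma) \times L_B(\sigma) \; \simeq \; (A \otimes B)(\gamma, \gamma')
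\]
which sends each point of $R_A(\sigma) \times L_B(\sigma)$ to its pasting.
\end{theorem}

We will show that the spaces $(A \otimes B)(\delta_i x, \delta'_j y)$ form a soft grid. First, we present the homs of $A \otimes B$ as localisations of $\infty$-categories of words. Before localisation, the required pushout is a coproduct decomposition (Lemma~\ref{lemma:pushout}). That same pushout implies that localisation does not disturb the construction (Lemma~\ref{lemma:local}). Lemmas~\ref{lemma:restriction} and~\ref{lemma:append-b} then identify the terms.

\subsection*{Words}

For objects $X, X'$ of $A$, composition and identities make
\[
A^{(m)}(X,X') = \coprod_{X = X_0, \ldots, X_m = X'} A(X_0,X_1) \times \cdots \times A(X_{m-1},X_m)
\]
a covariant functor of the finite, possibly empty, ordinal $m$. A \emph{pattern} is a finite ordinal $w$ partitioned into subsets $w_A$ and $w_B$. A morphism of patterns is a function $p$ that restricts to monotone maps $w_A \to w'_A$ and $w_B \to w'_B$ and satisfies
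\begin{equation}
\label{equ:pattern}
i \in w_A \, , \ j \in w_B \, , \ i < j \quad \Longrightarrow \quad p(i) < p(j) \, .
\end{equation}
Patterns form a category $\cW$, which is monoidal under ordinal sum. We define
\[
(A \boxtimes B)\big( (X,Y), (X',Y') \big) \to \cW
\]
to be the cocartesian fibration classified by $w \mapsto A^{(w_A)}(X,X') \times B^{(w_B)}(Y,Y')$. Its objects are \emph{words}, whose letters are 1-cells of $A$ or of $B$. A morphism of words is a morphism $p$ of patterns together with, for each letter of the target, a 2-cell into it from the composite of the letters that $p$ sends to it. The classifying functors take ordinal sum to concatenation, so concatenation of words makes $A \boxtimes B$ an $(\infty,2)$-category.

A \emph{contraction} is a cocartesian morphism whose underlying function $p$ is monotone. Up to equivalence, it is a composite of \emph{elementary} contractions, which compose two adjacent letters of the same kind or insert an identity letter.

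\begin{prop}
\label{prop:words}
There is a functor $q \colon A \boxtimes B \to A \otimes B$, the identity on objects, which sends a word to its composite and the transposition $ba \to ab$ to the interchanger. It exhibits each hom of $A \otimes B$ as the localisation of the corresponding hom of $A \boxtimes B$ at the contractions.
\end{prop}

The proof is in Appendix~\ref{app}. From now on, let $\cE$ be the $\infty$-category of words that start at the source of $\gamma$, and write $\cG(\delta,\delta')$ for the space of 2-cells $q\delta \To q\delta'$. By (L1), we have $\Lambda h_{\delta'} \simeq \cG(-,\delta')$.

\subsection*{Words with tails}

An \emph{$A$-module} is a functor of $(\infty,2)$-categories $M \colon A^\op \to \Cat_\infty$. We write $am$ for the action. Given an $A$-module $M$, adjoin to $A$ an object $\infty$ with $A(X,\infty) = M(X)$ and no other new non-identity cells. Do the same for a $B$-module $N$. We let $\cD(M,N)$ be the full subcategory of words in the enlarged $(\infty,2)$-categories of the form $\delta m n$, with $\delta \in \cE$, $m$ in $M$ and $n$ in $N$. We denote such a word by $(\delta; m, n)$. It is an object of a cocartesian fibration over the patterns with these two final positions and the morphisms preserving them.

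In a morphism $(\delta; m, n) \to (\varepsilon; m', n')$, we say that a letter of $\delta$ is \emph{absorbed} if it is sent to $m'$ or $n'$. Besides 2-cells into the letters of $\varepsilon$, the morphism has components $am \to m'$ and $bn \to n'$, where $a$ and $b$ are the composites of the absorbed letters of each kind. Monotonicity and~\eqref{equ:pattern} give the observation on which the proof rests:
\begin{equation}
\label{equ:absorb}
\text{if an $A$-letter is absorbed, then so is every later letter of $\delta$.}
\end{equation}
The contractions of $\cD(M,N)$ are generated by the elementary contractions of $\delta$ and the morphisms
\begin{equation}
\label{equ:tail-contraction}
(\delta a; m, n) \to (\delta; am, n) \, .
\end{equation}
Note that absorbing a $B$-letter is not a contraction, since the letter has to cross $m$.

For a presheaf $F$ on $\cD(M,N)$ and a word $\delta$ ending at $(X,Y)$, let $F_\delta$ be the presheaf $F(\delta; -, -)$ on $M(X) \times N(Y)$. A word $c$ acts on pairs $(m,n)$ through the composites of its $A$-letters and of its $B$-letters. Writing $c^*$ for restriction along this action, the cocartesian morphisms that absorb $c$ give a map $c^* F_\delta \to F_{\delta c}$.

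Let $f \colon M \to M'$ be a map of $A$-modules. It induces functors $\cD(M,N) \to \cD(M',N)$ and $M(X) \times N(Y) \to M'(X) \times N(Y)$, and we write $f_!$ for left Kan extension along any of them. For $H = f_! F$, the unit $F \to f^* H$ gives maps $f_!(F_\delta) \to H_\delta$ and commutative squares
\begin{equation}
\label{equ:square}
\begin{tikzcd}
f_! (c^* F_\delta) \arrow[r] \arrow[d] & f_! (F_{\delta c}) \arrow[d] \\
c^* H_\delta \arrow[r] & H_{\delta c} \, .
\end{tikzcd}
\end{equation}
The map on the left is the mate $f_! c^* \to c^* f_!$ followed by $c^* f_! (F_\delta) \to c^* H_\delta$.

\begin{lemma}
\label{lemma:pushout}
Let $F$ be any presheaf on $\cD(M,N)$ and let $H = f_! F$.
\begin{enumerate}[(i)]
\item If $\delta$ has no $A$-letters, then $f_!(F_\delta) \to H_\delta$ is an equivalence.
\item If every letter of $c$ after the first is a $B$-letter, then~\eqref{equ:square} is a pushout for every $\delta$.
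\end{enumerate}
\end{lemma}

\begin{proof}
All the terms are cocontinuous in $F$. We may thus assume that $F$ is represented by some $(\varepsilon; m_0, n_0)$, so that $H$ is represented by $(\varepsilon; f m_0, n_0)$. For any word $\delta$, both $F_\delta$ and $H_\delta$ then split as coproducts of presheaves $F^p_\delta$ and $H^p_\delta$, indexed by the underlying morphism of patterns $p$. If $p$ absorbs no $A$-letter, then
\[
F^p_\delta(m,n) \simeq M(m,m_0) \times Z(n) \, , \qquad H^p_\delta(m',n) \simeq M'(m', f m_0) \times Z(n)
\]
for the same presheaf $Z$, and so $f_!(F^p_\delta) \to H^p_\delta$ is an equivalence. This proves (i).

For (ii), the horizontal maps of~\eqref{equ:square} are the inclusions of the summands for which $p$ absorbs all of $c$. By~\eqref{equ:absorb} and the hypothesis on $c$, the remaining $p$ absorb no $A$-letter. The map on the right is therefore an equivalence between the complementary summands.
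\end{proof}

\begin{lemma}
\label{lemma:local}
The functor $f_! \colon \cP(\cD(M,N)) \to \cP(\cD(M',N))$ commutes with $\Lambda$.
\end{lemma}

\begin{proof}
Since $f$ preserves contractions, by (L2) it suffices to show that $H = f_! F$ is local when $F$ is. If $c$ is a single $A$-letter, the top map of the pushout~\eqref{equ:square} is an equivalence, and hence so is the bottom map. Thus $H$ inverts~\eqref{equ:tail-contraction}.

Next, consider an elementary contraction $\delta c \varepsilon \to \delta c' \varepsilon$, where $c'$ is a letter and $c$ consists of two letters or none. We prove that $H_{\delta c' \varepsilon} \to H_{\delta c \varepsilon}$ is an equivalence by induction on the length of $\varepsilon$.

Suppose that $\varepsilon$ is empty. Absorption of $c$ factors as the contraction followed by absorption of $c'$. If $c'$ is an $A$-letter, then $H$ inverts both absorptions, and hence the contraction. If $c'$ is a $B$-letter, then the square~\eqref{equ:square} for $c$ is obtained by pasting the one for $c'$ with
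\[
\begin{tikzcd}
f_! (F_{\delta c'}) \arrow[r] \arrow[d] & f_! (F_{\delta c}) \arrow[d] \\
H_{\delta c'} \arrow[r] & H_{\delta c} \, .
\end{tikzcd}
\]
By Lemma~\ref{lemma:pushout} and cancellation of pushouts, this square is a pushout. Its top map is an equivalence, and so its bottom map is too.

For the inductive step, let $\delta_1 \to \delta_2$ be a contraction such that $H_{\delta_2} \to H_{\delta_1}$ is an equivalence, and let $d$ be a letter. The contraction induces a map from the pushout~\eqref{equ:square} for $(\delta_2, d)$ to the one for $(\delta_1, d)$. It is an equivalence on the three objects of the span, and therefore $H_{\delta_2 d} \to H_{\delta_1 d}$ is an equivalence.
\end{proof}

We now choose the modules. For an object $(X',Y')$ of $A \otimes B$, let
\[
M_{X'}(X) = A(X,X') \, , \qquad N_{Y'}(Y) = \Fun\big( B(Y',Y), \cS^\op \big) = \cP\big( B(Y',Y) \big)^\op \, .
\]
An object of $N_{Y'}(Y)$ is thus a presheaf $\varphi$, and the action is given by $(b\varphi)(z) = \varphi(zb)$. In particular, a morphism $b\varphi \to h_1$ in $N_{Y'}(Y')$ is a point of $\varphi(b)$. For a word $\delta' \in \cE$ ending at $(X',Y')$, we define
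\[
\Phi^{\delta'} = \Lambda \, h_{(\delta'; 1, h_1)} \in \cP\big( \cD(M_{X'}, N_{Y'}) \big) \, .
\]
For $y \colon Y' \to Y$, let $e_y \colon (\delta' y; 1, h_y) \to (\delta'; 1, h_1)$ be the morphism that absorbs $y$ by means of $1_y \in h_y(y)$.

\begin{lemma}
\label{lemma:restriction}
The space $\Phi^{\delta'}(\delta; x, \varphi)$ preserves small colimits in the presheaf $\varphi$. There is an equivalence
\[
\Phi^{\delta'}(\delta; x, h_y) \simeq \cG(\delta x, \delta' y) \, ,
\]
natural in $\delta$ and $x$, under which $e_y$ corresponds to the identity.
\end{lemma}

\begin{proof}
By~\eqref{equ:tail-contraction}, we may assume that $x = 1$. Fix $\varphi \in N_{Y'}(Y)$ and let $r$ be the functor $\delta \mapsto (\delta; 1, \varphi)$ on the words ending at $(X',Y)$. Composition with the morphisms
\[
(\varepsilon m b; 1, \varphi) \to (\varepsilon; m, b\varphi) \to (\varepsilon; m, n)
\]
defines a map
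\begin{equation}
\label{equ:restriction}
\int^{b} h_{\varepsilon m b} \times N_{Y'}(b\varphi, n) \longrightarrow r^* h_{(\varepsilon; m, n)} \, .
\end{equation}
At a word $\delta$, both sides are coproducts over the morphisms from the pattern of $\delta$ to that of $\varepsilon m b$. The corresponding summands are products which agree except in the factor for the last position. If $\bar{b}$ is the composite of the letters sent there, the map on that factor is
\[
\int^b B(\bar{b}, b) \times N_{Y'}(b\varphi, n) \to N_{Y'}(\bar{b}\varphi, n) \, .
\]
Hence~\eqref{equ:restriction} is an equivalence by the Yoneda lemma.

A contraction out of $(\varepsilon; m, n)$ is given by a contraction of the word $\varepsilon m$, and it acts on the left of~\eqref{equ:restriction} by a colimit of contractions. So $r^*$ sends it to a local equivalence. Moreover, $r^*$ preserves local presheaves because $r$ preserves contractions. By (L2) and (L1),
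\[
r^* \Phi^{\delta'} \simeq \Lambda \, r^* h_{(\delta';1,h_1)} \simeq \int^b \cG(-, \delta' b) \times \varphi(b) \, ,
\]
naturally in $\varphi$. Both claims follow.
\end{proof}

It remains to see what happens when a letter is appended to $\delta'$. For $a' \colon X' \to X''$, let $f \colon M_{X'} \to M_{X''}$ be composition with $a'$. Lemma~\ref{lemma:local} and the contraction $(\delta' a'; 1, h_1) \to (\delta'; a', h_1)$ give
\begin{equation}
\label{equ:append-a}
\Phi^{\delta' a'} \simeq f_! \Phi^{\delta'} \, .
\end{equation}
For $b' \colon Y' \to Y''$, restriction along $y \mapsto b'y$ is a map of modules $N_{Y'} \to N_{Y''}$. Since we took opposites in defining these modules, its components have \emph{right} adjoints, namely the left Kan extensions $b'_!$, for which $b'_! h_y = h_{b'y}$. A map of cocartesian fibrations with fibrewise right adjoints has a relative right adjoint, by the dual of~\cite[Proposition~7.3.2.6]{HA}. We obtain a functor
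\[
\rho \colon \cD(M_{X'}, N_{Y''}) \to \cD(M_{X'}, N_{Y'}) \, , \qquad \rho(\delta; x, \varphi) = (\delta; x, b'_! \varphi) \, .
\]
It sends a cocartesian morphism whose absorbed $B$-letters have composite $b$ to a cocartesian morphism followed by the mate relating $b \, (b'_! \varphi)$ and $b'_! (b \varphi)$. For $\varphi = h_y$, this mate is the map of presheaves
\begin{equation}
\label{equ:mate}
\int^{y'} B(-, b'y') \times B(y'b, y) \to B(-\,b, b'y)
\end{equation}
that defines $\theta^B$. Contractions absorb no $B$-letters, so $\rho$ preserves them.

\begin{lemma}
\label{lemma:append-b}
There is an equivalence $\Phi^{\delta' b'} \simeq \rho^* \Phi^{\delta'}$. At $(\delta; x, h_y)$ it is the identity of $\cG(\delta x, \delta' b' y)$.
\end{lemma}

\begin{proof}
The presheaf $\rho^* \Phi^{\delta'}$ is local, so its point $e_{b'}$ at $(\delta' b'; 1, h_1)$ determines a map $\Phi^{\delta' b'} \to \rho^* \Phi^{\delta'}$. Both sides are local and cocontinuous in $\varphi$, so it suffices to examine this map at the objects $(\delta; 1, h_y)$. As presheaves in $\delta$, both sides are $\cG(-, \delta' b' y)$, by Lemma~\ref{lemma:restriction}. The universal element $e_y$ is sent to $e_{b'} \circ \rho(e_y)$, which is the composite of $e_{b'y}$ with the contraction that composes $b'$ and $y$. The Yoneda lemma completes the proof.
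\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi_{i,j} = (\Phi^{\delta'_j})_{\delta_i}$. Being cocontinuous in $\varphi$, it can be identified with its restriction to representables. By Lemma~\ref{lemma:restriction}, this is an object of $\cC_{i,j}$ with
\[
\Phi_{i,j}(x,y) \simeq \cG(\delta_i x, \delta'_j y) \, .
\]
Let $c = a_{i-1} b_i$, so that $\delta_i = \delta_{i-1} c$. Since $b_i h_y \simeq \int^{y'} B(y' b_i, y) \times h_{y'}$, the operator $c^*$ is identified with $S$. Absorption of $c$ therefore gives a map $u \colon S\Phi_{i-1,j} \to \Phi_{i,j}$.

Let $f$ and $\rho$ be associated with $a'_j$ and $b'_{j-1}$, and put $F = \rho^* \Phi^{\delta'_{j-1}}$. By~\eqref{equ:append-a} and Lemma~\ref{lemma:append-b}, the presheaf $H = f_! F$ is $\Phi^{\delta'_j}$. We have $F_{\delta_i} = T^B \Phi_{i,j-1}$, and $f_!$ acts on it as $T^A$. The map $f_!(F_{\delta_i}) \to H_{\delta_i}$ is therefore a map $v \colon T\Phi_{i,j-1} \to \Phi_{i,j}$.

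We check the conditions of Definition~\ref{defn:soft}. The object $(a'_0; 1, h_1)$ contracts to $(\emptyset; a'_0, h_1)$, whose pattern is terminal. The presheaf represented by the latter inverts all cocartesian morphisms, and in particular it is local. So it is $\Phi^{\delta'_0}$. This proves (i) and shows that $u$ is an equivalence when $j = 0$. Since $\delta_0 = b_0$, Lemma~\ref{lemma:pushout}(i) shows that $v$ is an equivalence when $i = 0$. For (iii), apply Lemma~\ref{lemma:pushout}(ii) to $F$, $\delta_{i-1}$ and $c$. The upper left corner of~\eqref{equ:square} is $T^A S T^B \Phi_{i-1,j-1} = K\Phi_{i-1,j-1}$. The left map is $Sv \circ \theta^A$, by the description following~\eqref{equ:square}, and the top map is $Tu \circ \theta^B$, by~\eqref{equ:mate}.

Thus $\Phi$ is a soft grid. As $\Phi_{k,l}(a_k, b'_l) \simeq \cG(\gamma, \gamma')$, Lemma~\ref{lemma:soft} provides the equivalence.

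To see that it is given by pasting, we compute $u$ and $v$ on points. A 2-cell $\beta \colon y'b \To y$ is a morphism $b h_y \to h_{y'}$, and absorbing $b$ by means of it gives a map $\cG(\varepsilon, \delta' y') \to \cG(\varepsilon b, \delta' y)$, natural in the word $\varepsilon$. This map sends $e_{y'}$ to $\delta'\beta$. By the Yoneda lemma, it sends any $\xi$ to $\xi b$ followed by $\delta'\beta$. The map $u$ is obtained by taking $\varepsilon = \delta_{i-1} a_{i-1} x$ and restricting along the transposition $b_i x \to x b_i$, so it is~\eqref{equ:s-step}. Similarly, the unit associated with~\eqref{equ:append-a} gives a natural map $\cG(\varepsilon, \delta' y) \to \cG(\varepsilon a', \delta' a' y)$, which sends $e_y$ to the transposition $\delta' y a' \to \delta' a' y$. Hence $v$ is~\eqref{equ:t-step}. Finally, a point of $\Phi_{0,0}(x,y)$ is the restriction of $e_y$ along the corresponding morphism of words $b_0 x \to a'_0 y$.
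\end{proof}

\section{Coherence for distributive laws}
\label{sec:coherence}

From now on, $A$ and $B$ are 2-categories. We begin with the consequences of Theorem~\ref{thm:main} for Gray's original construction.

\begin{cor}
\label{cor:normal}
Every 2-cell $\gamma \To \gamma'$ of $A \sten B$ is the pasting of a right cut and a left cut for a common shuffle, and the set of these 2-cells is the coend, in sets, of $\pi_0 R_A$ and $\pi_0 L_B$. If $A$ and $B$ are finite, this set is finite and equality of 2-cells in $A \sten B$ is decidable.
\end{cor}

\begin{proof}
Apply $\pi_0$ to Theorem~\ref{thm:main} and use Proposition~\ref{prop:homotopy}. For finite $A$ and $B$, the coend is a finite set which can be computed from~\eqref{equ:R} and~\eqref{equ:L}. To find the element that corresponds to a composite of generators, enumerate the consequences of Gray's relations until the composite has been equated with a pasting of cuts.
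\end{proof}

Let $a$ and $a'$ be the composites of all the $a_i$ and of all the $a'_j$, and define $b$ and $b'$ likewise. The value of $R_A$ at the greatest shuffle is the set $A(a,a')$. So $R_A$ is a coproduct of functors $R_\alpha$, where $R_\alpha(\sigma)$ is the space of cuts of $\alpha \colon a \To a'$. Dually, $L_B$ is a coproduct of functors $L_\beta$, for $\beta \colon b \To b'$. By Theorem~\ref{thm:main}, the space of 2-cells $\gamma \To \gamma'$ with projections $\alpha$ and $\beta$ is
\begin{equation}
\label{equ:fibre}
\int^{\sigma} R_\alpha(\sigma) \times L_\beta(\sigma) \, .
\end{equation}
For $k = l = 1$, this is the pushout of the two projections out of $R_\alpha(st) \times L_\beta(ts)$, that is, the join
\begin{equation}
\label{equ:join}
R_\alpha(st) * L_\beta(ts) \, .
\end{equation}
This case already yields a converse to a familiar consequence of Kelly's doctrinal adjunction~\cite{Kelly}: adjoints are the only reason for which a component of a distributive law is forced to be invertible.

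\begin{cor}
Suppose that idempotent 2-cells split in $A$ and $B$. An interchanger $ba \To ab$ is invertible in $A \sten B$ if and only if $a$ is a right adjoint or $b$ is a left adjoint.
\end{cor}

\begin{proof}
Given an adjoint, the mate of its interchanger is the required inverse. Conversely, an inverse is a 2-cell $1 \, a \, b \, 1 \To 1 \, b \, a \, 1$ whose projections are identities, so one of the factors of~\eqref{equ:join} is non-empty. A point of the first consists of 2-cells $ax \To 1$ and $1 \To xa$ satisfying the triangle identity for $a$. The other triangle composite is then an idempotent on $x$, and splitting it gives a left adjoint to $a$, by an argument of Par\'e~\cite[Section~IV.1, Exercise~4]{ML}. The second factor is dual.
\end{proof}

\subsection*{The coherence theorem}

\begin{defn}
A 2-category $A$ has \emph{discrete right cuts} if $R_A(\sigma)$ is discrete for all sequences $(a_i)$, $(a'_j)$ and all $\sigma$. It has \emph{unique right cuts} if every $R_\alpha$ is representable, that is, if there is a shuffle $\sigma_\alpha$ such that $R_\alpha(\sigma)$ is contractible for $\sigma \geq \sigma_\alpha$ and empty otherwise. \emph{Discrete} and \emph{unique left cuts} are defined dually, with $L_\beta(\sigma)$ contractible for $\sigma \leq \sigma_\beta$.
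\end{defn}

We say that $\alpha$ has a right cut at $(i,j)$ if it is a pasting of 2-cells $a_{<i} x \To a'_{<j}$ and $a_{\geq i} \To x a'_{\geq j}$. Similarly, $\beta$ has a left cut at $(i,j)$ if it is a pasting of 2-cells $b_{<i} \To b'_{<j} y$ and $y b_{\geq i} \To b'_{\geq j}$. Suppose that cuts are unique. By considering the shuffles with a single pair $st$, we see that $U(\sigma_\alpha)$ is the set of places at which $\alpha$ has a right cut. Dually, $P \setminus U(\sigma_\beta)$ is the set of places at which $\beta$ has a left cut.

\begin{lemma}
\label{lemma:criterion}
Suppose that, for all 1-cells $c$ and $c'$ of $A$, the pasting map
\begin{equation}
\label{equ:criterion}
\int^x A(cx, z) \times A(w, xc') \to A(cw, zc')
\end{equation}
is the inclusion of a summand, as a functor of $z$ and $w$. Then $A$ has unique right cuts. It suffices to check the hypothesis for $c$ and $c'$ in a set of 1-cells that generates under composition.
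\end{lemma}

\begin{proof}
The map~\eqref{equ:criterion} is $\theta^A$ at $h_z$. The hypothesis therefore says that $\theta^A$ is the inclusion of a summand of a cocontinuous functor. Such inclusions are closed under composition and under whiskering by cocontinuous functors. This proves the last claim, and shows that $R_A$ takes its values among the subsets of $A(a,a')$.

Let $\sigma_1$ and $\sigma_2$ be obtained from $\sigma$ by transposing two different pairs $ts$, and let $\sigma_{12}$ be obtained by transposing both. The resulting square of values of $R_A$ is the naturality square, at the inclusion of a summand, of a transformation between functors that preserve coproducts. It is therefore a pullback, so that $R_A(\sigma_{12}) = R_A(\sigma_1) \cap R_A(\sigma_2)$. Thus the rule $ts \mapsto st$ is terminating and locally confluent on the up-set of shuffles $\sigma$ with $\alpha \in R_A(\sigma)$. Every element of this up-set is reached within it from the greatest shuffle, so it has a least element by Newman's lemma.
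\end{proof}

A non-symmetric coloured operad generates a free strict monoidal category, which we regard as a 2-category with one object and call its \emph{envelope}. The envelope of the terminal operad is $\mnd$, the 2-category of finite ordinals. We write $\adj$ for the free adjunction~\cite{SS}.

\begin{prop}
\label{prop:examples}
Let $A$ be $\adj$ or the envelope of a non-symmetric coloured operad. Then $A$ and $A^\co$ have unique left and right cuts.
\end{prop}

\begin{proof}
Left cuts in $A$ are right cuts in $A^\co$. The hypothesis of Lemma~\ref{lemma:criterion} is unchanged by reversing both 1-cells and 2-cells, and the 2-categories in the statement are closed under reversing 1-cells. So it suffices to verify the hypothesis for $A$.

In an envelope, $A(w, xc')$ is the coproduct of the sets $A(w_1,x) \times A(w_2,c')$ over the decompositions $w = w_1 w_2$. By the Yoneda lemma, the coend in~\eqref{equ:criterion} is the set of morphisms $cw \to zc'$ in which no input in $c$ feeds an output in $c'$. The complement of this set is also stable under morphisms in $z$ and $w$, as required.

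Let $\adj$ be generated by $f \colon {+} \to {-}$ and $g \colon {-} \to {+}$, with unit $1 \To fg$ and counit $gf \To 1$. We have $A(gx,z) \cong A(x,fz)$ and $A(w,xg) \cong A(wf,x)$, so~\eqref{equ:criterion} is an equivalence if $c = g$ or $c' = g$. For $c = c' = f$ we use the description in~\cite{SS}. A 1-cell is identified with the ordinal of its visits to the object $-$. A 2-cell is a monotone map, which must preserve the least element if the source object is $-$ and the greatest element if the target object is $-$. Sorting maps by the image $p$ of the least element, we get
\[
A(fx, z) \cong \coprod_{p \in z} A(x, z_{\geq p}) \, ,
\]
naturally in $x$. The coend is therefore $\coprod_p A(w, z_{\geq p} f)$. The set $A(fw, zf)$ consists of the maps $w \to z + 1$ that preserve the greatest element, and~\eqref{equ:criterion} identifies the coend with those that send the least element into $z$. The complement consists of the constant map at the greatest element, which is natural in $z$ and $w$.
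\end{proof}

\begin{theorem}
\label{thm:coherence}
For a 2-category $A$, the following are equivalent:
\begin{enumerate}[(i)]
\item $A$ has discrete right cuts;
\item $(A,B)$ is coherent for every 2-category $B$ with unique left cuts;
\item $(A, \mnd)$ is coherent.
\end{enumerate}
The same holds with the two factors, and left and right, exchanged.

If $A$ has unique right cuts and $B$ has unique left cuts, then the projections identify $(A \otimes B)(\gamma,\gamma')$ with the set of pairs $(\alpha,\beta)$ such that, at every $(i,j) \in P$, either $\alpha$ has a right cut or $\beta$ has a left cut.
\end{theorem}

\begin{proof}
If $B$ has unique left cuts, then~\eqref{equ:fibre} is $R_\alpha(\sigma_\beta)$ by the Yoneda lemma. Hence (i) implies (ii), and (ii) implies (iii) by Proposition~\ref{prop:examples}.

To deduce (i) from (iii), it suffices to show that every shuffle $\sigma$ is $\sigma_\beta$ for some 2-cell $\beta$ of $\mnd$. Let $\beta$ be the identity of the ordinal $k + l$. Factor this ordinal in two ways, so that the size of $b_{<i}$ is the position of $s_i$ in $\sigma$ and the size of $b'_{<j}$ is the position of $t_j$. Then $\beta$ has a left cut at $(i,j)$ exactly when $b'_{<j}$ is an initial segment of $b_{<i}$, that is, when $(i,j) \notin U(\sigma)$. So $\sigma_\beta = \sigma$. The argument with the factors exchanged is the same.

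In the last claim, $R_\alpha(\sigma_\beta)$ is contractible if $U(\sigma_\alpha) \supseteq U(\sigma_\beta)$ and empty otherwise. This inclusion is the stated condition.
\end{proof}

\begin{cor}
\label{cor:examples}
Let each of $A$ and $B$ be the free adjunction, the envelope of a non-symmetric coloured operad, or such an envelope with its 2-cells reversed. Then $A \otimes B \simeq A \sten B$, and a 2-cell of $A \otimes B$ with given source and target is determined by its two projections, up to a contractible space of choices. \qed
\end{cor}

In particular, the homotopy coherent distributive laws between two monads, between a monad and a comonad, and between two adjunctions are classified by the same 2-categories as the strict ones.

\section{The Gray tensor product of two categories}
\label{sec:categories}

We now let $A$ and $B$ be ordinary categories. Their cuts are discrete, since the coends~\eqref{equ:R} and~\eqref{equ:L} are taken over sets, but they need not be unique. We call a category \emph{weakly cancellative} if the two equations $cx = cx'$ and $xc' = x'c'$ together imply $x = x'$. Posets, groupoids and free categories are examples.

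\begin{theorem}
\label{thm:categories}
Let $A$ and $B$ be categories.
\begin{enumerate}[(i)]
\item For $\gamma$ and $\gamma'$ as in~\eqref{equ:boundary}, the space $(A \otimes B)(\gamma,\gamma')$ is equivalent to a non-positively curved cube complex of dimension at most $\min(k,l)$. In particular, its homotopy groups vanish above degree one.
\item The pair $(A,B)$ is coherent if and only if $A$ or $B$ is weakly cancellative.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), we may assume that $a = a'$ and $b = b'$, since otherwise the space is empty. For $(i,j) \in P$, put
\begin{align*}
X(i,j) & = \{ x \mid a_{<i} \, x = a'_{<j} \, , \ a_{\geq i} = x \, a'_{\geq j} \} \, , \\
Y(i,j) & = \{ y \mid b_{<i} = b'_{<j} \, y \, , \ y \, b_{\geq i} = b'_{\geq j} \} \, .
\end{align*}
Composition with the letters makes $X$ a covariant functor on $P$ and $Y$ a contravariant one. The minimal elements of $U(\sigma)$ are the pairs $(i_n,j_n)$ of~\eqref{equ:R}. That formula says that a right cut is a family $x_n \in X(i_n,j_n)$ in which $x_n$ and $x_{n+1}$ have the same image in $X(i_n, j_{n+1})$. The minimal elements below any given element are consecutive, so $R_A(\sigma)$ is the set of sections of $X$ over $U(\sigma)$, by which we mean its limit. Dually, $L_B(\sigma')$ is the set of sections of $Y$ over $P \setminus U(\sigma')$.

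By Theorem~\ref{thm:main}, our space is therefore the nerve of the poset $Q$ of quadruples $(U,V,x,y)$, ordered by restriction, where $U$ is an up-set and $V$ a down-set with $U \cup V = P$, and $x$ and $y$ are sections of $X$ over $U$ and of $Y$ over $V$. Let $Q_0 \subseteq Q$ consist of the quadruples for which $C = U \cap V$ is an antichain. A restriction of such a quadruple is given by choosing, independently for each element of $C$, whether it remains in $U$, in $V$ or in both. Thus $Q_0$ is the poset of faces of a cube complex, in which the quadruple is a cube $[0,1]^C$. An antichain in $P$ has at most $\min(k,l)$ elements.

We show that $Q_0 \to Q$ is a homotopy equivalence using Quillen's Theorem~A. Let $(U,V,x,y) \in Q$ and put $Z = U \cap V$. Its restrictions that lie in $Q_0$ are the faces of the complex
\[
\{ \lambda \in [0,1]^Z \mid \lambda_z = 0 \text{ or } \lambda_{z'} = 1 \text{ whenever } z < z' \} \, ,
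\]
the parts of $Z$ that remain in $U$ and in $V$ being $\{\lambda > 0\}$ and $\{\lambda < 1\}$. This complex is contractible: slide the coordinates to $1$ one at a time, each after all those above it.

Next, we compute the link of a vertex $(U,V,x,y)$, where $V = P \setminus U$. An edge at this vertex is given either by a maximal element $z$ of $V$ and an extension of $x$ to $U \cup \{z\}$, or by a minimal element $z$ of $U$ and an extension of $y$ to $V \cup \{z\}$. Extensions at incomparable elements impose no conditions on each other. Hence a set of edges spans a cube, which is then unique, exactly when the corresponding elements $z$ are distinct and pairwise incomparable. This is a condition on pairs of edges, so the link is a flag complex. By Gromov's criterion the complex is non-positively curved, and by the Cartan--Hadamard theorem its components are aspherical~\cite[Theorems~II.5.20 and~II.4.1]{BH}.

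For (ii), a category is weakly cancellative exactly when the maps~\eqref{equ:criterion} are injective. As $z$ and $w$ range over sets, these maps are then inclusions of summands. So a weakly cancellative category has unique right cuts, and also unique left cuts, since it has no non-identity 2-cells to reverse. Coherence follows from Theorem~\ref{thm:coherence}.

Conversely, suppose that $cx = cx'$ and $xc' = x'c'$ in $A$ with $x \neq x'$, and that $dy = dy'$ and $yd' = y'd'$ in $B$ with $y \neq y'$. Take $k = l = 1$ and
\[
(a_0, a_1, a'_0, a'_1) = (c, \, xc', \, cx, \, c') \, , \qquad (b_0, b_1, b'_0, b'_1) = (dy, \, d', \, d, \, yd') \, .
\]
By~\eqref{equ:join}, the space of 2-cells is the join of two sets with at least two elements each. This is a graph containing a cycle, so it is not discrete.
\end{proof}

\begin{example}
\label{ex:idempotent}
Let $A = \{1, a\}$ and $B = \{1, b\}$ be the monoids with $aa = a$ and $bb = b$. For $\gamma = baba$ and $\gamma' = abab$ we have $X(1,1) = A$ and $Y(1,1) = B$. Hence
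\[
(A \otimes B)(baba, \, abab) \simeq S^0 * S^0 = S^1 \, .
\]
In $A \sten B$ there is exactly one 2-cell $baba \To abab$. In $A \otimes B$, it has an automorphism of infinite order. Since $A$ and $B$ have no invertible cells other than identities, this disproves the statement of~\cite[Assumption~3.5(3)]{Hau}, including its restriction to gaunt 2-categories. We do not suggest that the theorems of that paper are affected.
\end{example}

\begin{rmk}
Part (i) of Theorem~\ref{thm:categories} is special to categories. Given a category $C$, let $A$ be the 2-category with objects $0, 1, 2, 3$ in which $A(1,2) = C$, every other $A(i,j)$ with $i \leq j$ is terminal, and the remaining homs are empty. Consider the 1-cells $a_0 \colon 0 \to 1$, $a_1 \colon 1 \to 3$, $a'_0 \colon 0 \to 2$ and $a'_1 \colon 2 \to 3$, and let $b$ be the non-identity arrow of $B = [1]$. For $\gamma = a_0 b a_1$ and $\gamma' = a'_0 b a'_1$, the first factor of~\eqref{equ:join} is the nerve of $C$ and the second is empty. So every homotopy type occurs as a space of 2-cells in the Gray tensor product of two 2-categories.
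\end{rmk}

\appendix

\section{Some technical proofs}
\label{app}

\subsection*{Proof of Proposition~\ref{prop:words}}

Let $I$ and $J$ be the sets of objects of $A$ and $B$. Call an object of $\Cat_I$ \emph{free} if it is freely generated by a graph with vertices $I$ and finitely many edges, each labelled by a category $[n]$. Its homs are the coproducts, over the paths in the graph, of the products of the labels along the path. The free objects span an ordinary category $\cF_I$ of 2-categories and 2-functors. We first treat free $A$ and $B$, and then extend by sifted colimits.

Let $A$ and $B$ be free. By Gray's presentation, a hom-category of $A \sten B$ is the coproduct, over the pairs of paths $\pi, \pi'$ with the given endpoints, of the product of the labels along $\pi$ and $\pi'$ with the poset of shuffles of their edges.

We claim that $A \otimes B \simeq A \sten B$. Each path $\pi$ determines a pasting shape $\theta_\pi \in \Theta_2$ and a 2-functor $\theta_\pi \to A$. These form a cocone on the category of paths, possibly of length zero, and inclusions of subpaths. For $\theta \in \Theta_2$, every 2-functor $\theta \to A$ has an initial factorisation through this cocone, given by the path along which it sends the longest 1-cells of $\theta$. Hence the nerve of $A$ is the colimit of the nerves of the $\theta_\pi$ in $\cP(\Theta_2)$. For the same reason, the nerve of $A \sten B$ is the colimit of the nerves of the $\theta_\pi \sten \theta_{\pi'}$. Therefore
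\[
A \otimes B \simeq \colim_{\pi,\pi'} \, \theta_\pi \otimes \theta_{\pi'} \simeq \colim_{\pi,\pi'} \, \theta_\pi \sten \theta_{\pi'} \simeq A \sten B \, .
\]

Evaluation of words is a 2-functor $q \colon A \boxtimes B \to A \sten B$, natural in $A$ and $B$, which sends contractions to identities. For a 1-cell $\gamma$ of $A \sten B$, let $\hat\gamma$ be the word with one letter for each edge of $\gamma$. Consider a morphism $\hat\gamma \to \varepsilon$. Its underlying function is forced, since each letter of $\varepsilon$ must receive as many letters as it has edges. Condition~\eqref{equ:pattern} then says that the shuffle of $q\varepsilon$ can be reached from that of $\gamma$ by interchangers, and the 2-cells amount to a morphism in the product of the labels. So morphisms $\hat\gamma \to \varepsilon$ correspond to 2-cells $\gamma \To q\varepsilon$. On each hom, $q$ thus has a left adjoint, for which the unit is the identity and the counit is a contraction. It follows that $q$ is the localisation of $\infty$-categories at the contractions.

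Now consider the following functors of $(A,B) \in \Cat_I \times \Cat_J$: the object $A \otimes B$ of $\Cat_{I \times J}$, the object $A \boxtimes B$, and the localisations of the homs of $A \boxtimes B$. All of them preserve sifted colimits. For the first, this follows from the cocontinuity of $\otimes$ in each variable and the facts on $\Cat_I$ recalled in Section~\ref{sec:prelim}. For the second, the diagram $D(w) = A^{(w_A)} \times B^{(w_B)}$ is built from homs by coproducts and finite products, and the total $\infty$-category of a cocartesian fibration is a weighted colimit of the diagram classifying it~\cite{GHN}. For the third, the localisation is the pushout of this total $\infty$-category along
\[
\coprod_{w \to w'} D(w) \times [1] \to \coprod_{w \to w'} D(w) \, ,
\]
where the coproducts range over the monotone morphisms of patterns.

Finally, every $A \in \Cat_I$ is the colimit of the canonical diagram on $(\cF_I)_{/A}$, which is sifted because it has finite coproducts. Indeed, the nerve embeds $\Cat_I$ fully in the $\infty$-category of $\cP(\Delta)$-enriched categories with objects $I$. The forgetful functor from the latter to $\cP(\Delta)^{I \times I}$ is monadic and preserves sifted colimits, and $\cF_I$ consists of the free algebras on finite sums of representables. So this $\infty$-category is the completion of $\cF_I$ under sifted colimits, by~\cite[Corollary~4.7.3.18]{HA} and~\cite[Proposition~5.5.8.22]{HTT}. The canonical cocone is therefore a colimit there, and hence in $\Cat_I$.

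The three functors are thus left Kan extensions of their restrictions to $\cF_I \times \cF_J$. Hence $q$ extends to all $A$ and $B$, and induces an equivalence on the localised homs. Its effect on words and transpositions follows by naturality. \qed

\subsection*{Proof of Proposition~\ref{prop:homotopy}}

For 2-categories $A$ and $B$, a hom $E$ of $A \boxtimes B$ is an ordinary category. By Proposition~\ref{prop:words}, the homotopy category of the corresponding hom of $A \otimes B$ is the ordinary localisation $E'$ of $E$ at the contractions. On the other hand, Gray's presentation of $A \sten B$ is obtained from the presentation of $A \boxtimes B$ in~\cite[Section~2]{Nik} by declaring the elementary contractions to be identities. As contractions are closed under concatenation, the hom-category of $A \sten B$ is the quotient of $E'$ that makes them identities. The quotient functor is an equivalence provided that the subgroupoid of $E'$ generated by the contractions has at most one morphism between any two objects.

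To check this, rewrite a word by composing two adjacent letters of the same kind or deleting an identity letter. Each step shortens the word, and is an elementary contraction or the inverse of one. Two steps out of the same word can be completed to a commutative diagram in $E'$. For disjoint steps this is clear, and for overlapping ones it follows from the associativity and unit laws. By induction on the length, every word has a unique normal form, and all rewriting sequences to it define the same isomorphism in $E'$. These isomorphisms commute with the contractions, which proves the claim. \qed

\end{document}
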